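# Counting rational curves on del Pezzo surfaces of degree at most 3 over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that a signed count of real rational curves of anticanonical degree 2 on a real del Pezzo surface with $K^2=1$ always equals 30. They later found such counts in every degree for $K^2\le3$. We lift these counts to quadratic forms over an arbitrary field, prove that the forms do not depend on the surface or on the position of the points, and compute them in closed form. The surface need not be rational. The number 30 becomes $2580\langle1\rangle+2550\langle-1\rangle$.

## 1. Introduction

Let $X$ be a del Pezzo surface of degree $d=K_X^2\le3$. The *degree* of a curve $C\subset X$ is $-K_X\cdot C$. Throughout,
$$m\ge1,\qquad n=m-1,\qquad s=\lfloor n/2\rfloor .$$
We count rational curves of degree $m$ through $n$ points.

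### 1.1 Previous results

**Over $\mathbb R$.** Finashin and Kharlamov give a real nodal rational curve $C$ the sign
$$i^{\,q(C_{\mathbb R})-m^2}(-1)^{c(C)}.\tag{1}$$
Here $q$ is the quadratic function of a natural $\mathrm{Pin}^-$-structure on $X_{\mathbb R}$, and $c(C)$ is the number of cross-point real nodes. Let $N_{m,l}$ be the signed count when exactly $l$ of the points are real.

In [FK1] they prove that $N_{2,1}=30$ for every surface with $d=1$. In [FK2] they prove that for all $m$ and all $d\le3$ the numbers $N_{m,l}$ are the same for all $X$ with $X_{\mathbb R}\ne\varnothing$. These numbers vanish for $l\ge2$, and
$$N_{2s+1,0}=\tfrac14N_{1,0}\,b^s\left(s+\tfrac12\right)^{s-2},\qquad N_{2s+2,1}=N_{2,1}\,b^s(s+1)^{s-2},\qquad b=\frac{4N_{2,1}}d.\tag{2}$$
The initial values $(N_{1,0},N_{2,1})$ are $(8,30)$, $(0,6)$, $(3,3)$ for $d=1,2,3$. The recent paper [FK3] refines these real numbers by means of a conic bundle and extends them to other real rational surfaces.

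**Over other fields.** Signed counts are replaced by classes in the Grothendieck–Witt ring $GW(k)$ or the Witt ring $W(k)$.

- Kass and Wickelgren [KW] proved that the lines on any smooth cubic surface count as $15\langle1\rangle+12\langle-1\rangle$. Lines in degrees 2 and 4 are studied in [L].
- Kass, Levine, Solomon and Wickelgren [KLSW] count rational curves in one divisor class on a fixed surface of degree at least 3, or of degree 2 under further conditions. Their count depends on the surface. It is shown to be independent of the points when the surface is $\mathbb A^1$-connected.
- Brugallé, Rau and Wickelgren [BRW] compute the latter invariants for rational surfaces of degree at least 6.

### 1.2 The new result

Over any field, $X$ is a smooth hypersurface $F=0$ of degree $e$ in a weighted projective space $\mathbb P(a_0,\dots,a_3)$, with $\sum a_i=e+1$ and $-K_X=\mathcal O(1)$ [Ko, III.3.5]. After rescaling, we may and always do normalise $F$ as in the table. The table also defines constants $\kappa,\rho,\mu$.

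| $d$ | $(a_0,\dots,a_3)$ | $e$ | $F$ | $\kappa$ | $\rho$ | $\mu$, $m$ odd | $\mu$, $m$ even |
|---|---|---|---|---|---|---|---|
| 1 | $(1,1,2,3)$ | 6 | $x_3^2-x_2^3+\cdots$ | 11 | 30 | 8 | 120 |
| 2 | $(1,1,1,2)$ | 4 | $x_3^2+\cdots$ | 5 | 3 | 0 | 24 |
| 3 | $(1,1,1,1)$ | 3 | arbitrary | 3 | 1 | 3 | 12 |

Call an effective divisor *rational* if all its components are rational curves. Call a subscheme $Z\subset X$ of length $n$ *regular* if the following hold over $\bar k$.

- **(R1)** No rational divisor of degree $j\ge1$ contains a subscheme of $Z$ of length $j$.
- **(R2)** Every rational curve of degree $m$ containing $Z$ is immersed, that is, its normalisation map is unramified.

In characteristic 0 and for $m\ge2$, a general $Z$ on any $X$ is regular (Lemma 1). For $m=1$, regularity only excludes surfaces of degree 1 with a cuspidal anticanonical curve.

Let $Z=\operatorname{Spec}A$ be regular and étale. The immersions $f:\mathbb P^1\to X$ of degree $m$ with a lift of $Z$, up to reparametrisation, form a finite étale $k$-scheme $M(X,Z)$. In §2 and §3 we give each of them a weight $w(f)\in k(f)^*/k(f)^{*2}$. It is an explicit determinant that does not involve $Z$, and over $\mathbb R$ its sign is (1). Put
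$$Q(X,Z)=\sum_{f\in M(X,Z)}\operatorname{Tr}_{k(f)/k}\langle w(f)\rangle .$$

Let $t_j(A)$ be the trace form of the étale algebra of $j$-element subsets of $Z(\bar k)$. Put $P_A(x)=\sum_jt_j(A)x^j$, and
$$\Phi(A)=P_A(-1)\ \text{ for $n$ even},\qquad \Phi(A)=P_A'(-1)\ \text{ for $n$ odd}.$$
Thus $\Phi(A)=1$ for $n\le1$, and $\Phi(A)=n-t_1(A)$ for $n=2,3$.

> **Theorem.** Let $k$ be any field and $X$ any del Pezzo surface of degree $d\le3$ over $k$. Let $Z=\operatorname{Spec}A\subset X$ be a regular étale subscheme of length $m-1$. Then in $W(k)$
> $$Q(X,Z)=c_{d,m}\,\Phi(A),\qquad c_{d,m}=\mu\,\rho^{\,s}\,m^{s-2}\in\mathbb Z .$$

The rank of $Q(X,Z)$ is the number of complex curves, so the theorem also determines $Q(X,Z)$ in $GW(k)$. For $d=1$ the ranks in degrees 1 and 2 are $240+12=252$ and $2160+240\cdot12+90=5130$ (see [GP]).

> **Corollary.** On every del Pezzo surface of degree 1 over every field, the rational curves of degree 2 through a regular rational point count as
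> $$2580\langle1\rangle+2550\langle-1\rangle .$$
> If no anticanonical curve is cuspidal, the rational curves of degree 1 count as $130\langle1\rangle+122\langle-1\rangle$.

The count 30 of [FK1] and the counts of [FK2] are the signatures of these identities for $k=\mathbb R$. The theorem of [KW] is the case $(d,m)=(3,1)$. To my knowledge, a count over general fields that is independent of the surface was previously available only for lines. The independence of the points without any rationality or $\mathbb A^1$-connectedness hypothesis is also new.

Our weights differ from those of [KLSW], and we make no claim about individual divisor classes. We do not treat the Bertini-pair count 96 of [FK1] or the refinement in [FK3]. Formula (2) is used as an input, to identify one integer at the end of the proof.

**Method.** The main step (§4) realises $X$ as a hyperplane section of a rational threefold, in which the points can move freely. Relating a surface to an ambient threefold recalls [BG]. The use of Serre's Witt invariants in §5 follows [BRW]. The use of integrality in §6 follows [BW], and the collision of pairs of points there goes back to Welschinger [We].

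## 2. Regular subschemes and weights

**Lemma 1.** Consider subschemes $Z$ consisting of $r$ double points and $n-2r$ simple points.

(a) Under (R1), every rational divisor of degree $m$ containing $Z$ is integral.

(b) If $|-K_X|$ has a smooth member, then a general $Z$ satisfies (R1) and lies on only finitely many rational divisors of degree $m$. Both conditions are open in families of pairs $(X,Z)$.

(c) In characteristic 0 and for $m\ge2$, a general $Z$ is regular.

*Proof.* (a) Suppose $Z\subset\Gamma_1+\Gamma_2$, with $\Gamma_i$ of degree $m_i\ge1$. Since $Z$ is curvilinear, the lengths of $Z\cap\Gamma_1$ and $Z\cap\Gamma_2$ add up to at least $n$. By (R1) they add up to at most $m_1+m_2-2=n-1$.

(b) Rational divisors of a given degree form a proper family, which gives openness. Take $Z$ general on a smooth anticanonical curve $E$. This curve has genus 1, so no rational divisor contains it.

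A violation of (R1) would give $\Gamma|_E=Z'$ for a nonzero divisor $Z'\le Z$ on $E$. Only finitely many classes $\Gamma$ occur, so general points satisfy no such relation.

If $\Gamma\supset Z$ has degree $m$, then $\Gamma|_E=Z+P$, with $P$ determined by the class of $\Gamma$. So all such $\Gamma$ miss a general point of $E$. In each linear system they form a closed set disjoint from a hyperplane, hence a finite set.

(c) A smooth $E$ exists by Bertini's theorem. In characteristic 0, a family of rational curves has dimension at most $h^0(N_f/\text{torsion})$, where $N_f$ is the normal sheaf of a general member [AC]. Since $\deg N_f=m-2$, non-immersed curves move in dimension at most $n-1$. The subschemes $Z$ on a given curve depend on $n-r$ parameters, while all $Z$ depend on $2n-r$. So a general $Z$ lies on no such curve. ∎

Let $Z$ be regular and étale. By (a) and (R2), every genus 0 stable map of degree $m$ marked by $Z$ is an immersion of $\mathbb P^1$. It has no automorphisms, and $N_f(-Z)\cong\mathcal O(-1)$ has no cohomology. So the space $M(X,Z)$ of these stable maps is finite étale. The source of $f$ is isomorphic to $\mathbb P^1$ over $k(f)$, because $f^*\mathcal O(1)(-Z)$ has degree 1.

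**The determinant $J$.** Let $S_j$ be the space of polynomials in $t$ of degree at most $j$, and let $S=\bigoplus_iS_{a_im}$. We use monomial bases in a fixed order. Write an immersion of degree $m$ over a field $K$ as $f=(f_0,\dots,f_3)\in S$, and put $Ef=(a_if_i)_i$. Define
$$dF:S\to S_{em},\quad dF(h)=\sum_i\partial_iF(f)\,h_i,$$
and define $\nu:\ker dF\to S_{m-2}$ by
$$\det(Ef,f',g,h)=\nu(g)\,dF(h)\quad\text{for all }h.$$

The kernel of the sheaf map $dF$ is filtered with quotients $\mathcal O$, $T_{\mathbb P^1}$ and $N_f\cong\mathcal O(m-2)$, and $\nu$ is the projection to the last one. All three have $H^1=0$. So $dF$ and $\nu$ are surjective, and $\ker\nu$ has the basis
$$Ef,\quad f',\quad tf',\quad t^2f'-mt\,Ef.\tag{3}$$
These are the infinitesimal reparametrisations of $(\mathbb P^1,\mathcal O(m))$.

Choose $g_j\in\ker dF$ with $\nu(g_j)=t^j$, and $h_j\in S$ with $dF(h_j)=t^j$. Let $J(f)\in K^*$ be the determinant of the basis of $S$ formed by (3), $g_0,\dots,g_{m-2}$ and $h_0,\dots,h_{em}$. It does not depend on the choices.

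The square class of $J(f)$ does not depend on the parametrisation either. Replacing $f_i$ by $c^{a_i}f_i$ multiplies $J$ by $c$ to the power
$$\sum_ia_i(a_im+1)-e(em+1)-(m-1)=2(1-\kappa m).$$
The construction is equivariant, so a substitution from $GL_2$ multiplies $J$ by a power of its determinant. Scalar matrices show that the exponent is $m(1-\kappa m)$. This is even because $\kappa$ is odd.

For a line on a cubic surface, $J^{-1}$ is, up to a fixed sign, the resultant used in [KW].

We next compare $J$ with the Jacobian of the counting problem. Let $D\subset\mathbb A^1_K$ be a reduced divisor of degree $n$ on which $f_0\ne0$. Fix a basis of $A_D=H^0(\mathcal O_D)$. We deform $(f,D)$ modulo reparametrisation, keeping $F(f)=0$ and fixing the images of the points of $D$ in the chart $x_0=1$. The linearisation of this problem is the complex
$$0\to K^4\to S\oplus A_D\partial_t\to S_{em}\oplus A_D^3\to A_D\to0.\tag{4}$$
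The last map compares the two ways of computing the variation of $F$ along $D$.

**Lemma 2.** The complex (4) is exact. Up to a universal sign, its determinant is $J(f)^{-1}\det r_D$, where $r_D:S_{m-2}\to A_D$ is the map $g\mapsto(g/f_0)|_D$.

*Proof.* Consider the subcomplex $A_D\partial_t\to A_D^3\to A_D$. The formula defining $\nu$, read in the chart $x_0=1$, identifies its cohomology with $A_D$, with determinant $\pm1$. The quotient complex is $K^4\to S\to S_{em}$. Here $\nu$ identifies the cohomology with $S_{m-2}$, with determinant $J^{-1}$. The connecting map is the isomorphism $r_D$. ∎

## 3. The real sign

Let $U_3\subset\mathbb P(a_0,\dots,a_3)$ be the locus where $\mathbb G_m$ acts freely. It contains $X$. The $\mathrm{Pin}^-$-structure of [FK2, §2.1] is induced from an ambient 3-manifold that contains $U_3(\mathbb R)$ as an open set. For $d=3$ it comes from a Spin structure on $\mathbb{RP}^3$. For $d\le2$ it comes from a $\mathrm{Pin}^-$-structure on $\mathbb{RP}^2\times\mathbb R$, and we co-orient $X_{\mathbb R}$ by $F$.

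We fix one ambient structure for all $F$. For $d=2$ either choice is allowed. For $d=1,3$ one requires $q=1$ on the class dual to $w_1$. This requirement is preserved when $F$ crosses the discriminant, since that class is represented by an anticanonical curve avoiding the node.

**Proposition 3.** There is a sign $\varepsilon_{d,m}$ such that $\varepsilon_{d,m}J(f)$ has the sign (1) for every real nodal rational curve of degree $m$ on every real $X$ of degree $d$.

*Proof.* Consider pairs $(f,\beta)$, where $f:\mathbb P^1\to U_3$ is a real immersion of degree $m$ with normal bundle $N$, and $\beta:N\to\mathcal O(em)$ is a real homomorphism. When $\beta$ is surjective, define $J(f,\beta)$ as above, with $\beta$ in place of $dF$.

In that case $\ker\beta$ also determines an immersed band along $f(\mathbb{RP}^1)$, with an induced $\mathrm{Pin}^-$-structure. Let $q(f,\beta)\in\mathbb Z/4$ be the value of its quadratic function on the core. By the standard description of quadratic functions [KT, §3], a full twist of the band changes this value by 2, and
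$$q(f,dF)=q(C_{\mathbb R})+2c(C).$$
So it suffices to show that $\operatorname{sign}J(f,\beta)\cdot i^{\,q(f,\beta)-m^2}$ is constant.

Fix $f$. The bundle $N$ is a quotient of $\bigoplus\mathcal O(a_im)$ and has degree $(e+1)m-2$. Hence
$$N^\vee(em)\cong N(2-m)\cong\mathcal O(b_1)\oplus\mathcal O(b_2),\qquad b_1,b_2\ge2.$$
Write $\beta=(\beta_1,\beta_2)$. Up to a constant, $J^{-1}$ is the determinant of the Koszul complex
$$0\to S_{m-2}\to H^0(N)\to S_{em}\to0.$$
By Cayley's formula [GKZ], this is the resultant of $\beta_1$ and $\beta_2$. A generic path of forms $\beta$ meets the zero set of the resultant transversally, at pairs with one simple real common root. At such a crossing the resultant changes sign and the band acquires one full twist. So the product does not depend on $\beta$.

The spaces $H^0(N^\vee(em))$ have constant dimension, so the product is locally constant in $f$. Finally, the real immersions form a connected set. Indeed, leaving $U_3$ or ramifying at a given point of $\mathbb P^1$ imposes at least three conditions, so the bad $f$ have codimension at least 2 in $S$. ∎

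We define the **weight** over every field by $w(f)=\varepsilon_{d,m}J(f)$.

## 4. Independence of the surface and the points

In this section $k$ has characteristic 0 and the étale algebra $A$ is fixed.

**Proposition 4.** The class $Q(X,Z)\in W(k)$ depends only on $d$, $m$ and $A$.

### 4.1 Two standard tools

Let $\mathbf W$ be the Zariski sheaf of Witt groups on smooth $k$-varieties. Its sections pull back along all morphisms. They extend uniquely across closed sets of codimension at least 2, by purity [OP]. Also $\mathbf W(\mathbb A^N)=W(k)$.

The second tool is the Euler number. Let $T$ be a smooth variety. Let $\mathcal N\to T$ be a smooth separated Deligne–Mumford stack of relative dimension $r$, with quasi-projective coarse space. Let $\mathcal E$ be a vector bundle of rank $r$ with an *orientation*
$$\omega_{\mathcal N/T}\otimes\det\mathcal E\cong\mathcal L^{2}.$$
A section $\sigma$ whose zero locus is proper over $T$ has an Euler number $\operatorname{eu}(\sigma)\in\mathbf W(T)$, compatible with base change. If $T=\operatorname{Spec}k$ and the zeros are simple and have no automorphisms, then
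$$\operatorname{eu}(\sigma)=\sum_{\sigma(x)=0}\operatorname{Tr}_{k(x)/k}\langle\operatorname{Jac}_x\sigma\rangle .\tag{5}$$

For schemes, $\operatorname{eu}(\sigma)$ is the coherent-duality pushforward of the self-dual Koszul complex $K(\sigma)\otimes\mathcal L$; see [BW, §2] and [CH]. The stack case reduces to schemes as follows.

Let $\varphi:\mathcal N\to N$ be the coarse space. Étale locally it is $[Y/\Gamma]\to Y/\Gamma$, with $Y$ smooth over $T$ and $\Gamma$ finite. So $\varphi_*$ is exact and commutes with base change, and $N\to T$ is flat and Cohen–Macaulay. Take invariants in duality for the finite map $Y\to Y/\Gamma$, with the trace divided by $|\Gamma|$. For every vector bundle $\mathcal F$ this gives
$$R\mathcal Hom(\varphi_*\mathcal F,\omega_{N/T})=\varphi_*(\mathcal F^\vee\otimes\omega_{\mathcal N/T}).$$
Thus $\varphi_*(K(\sigma)\otimes\mathcal L)$ is a self-dual complex of $T$-flat coherent sheaves, with cohomology supported on a set proper over $T$. Push it forward along a locally closed embedding $N\to\mathbb P^M_T$, and then to $T$. Duality commutes with base change at both steps [Co]. Formula (5) is local at the zeros, where $\varphi$ is an isomorphism.

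### 4.2 Threefolds

Add a variable $x_4$ of weight $a_4=1$. Let $U\subset\mathbb P(a_0,\dots,a_4)$ be the locus where $\mathbb G_m$ acts freely. Let $\mathcal G$ be the affine space of forms $G(x_0,\dots,x_4)$ of degree $e$, normalised as in the table. Each $V_G=\{G=0\}$ is a projective threefold contained in $U$, with $-K=\mathcal O(2)$.

Let $B$ be the variety of pairs $(G,p)$, where $p$ is an $A$-valued point of the smooth locus of $V_G$ in the chart $x_0=1$. Geometrically, $p$ is an $n$-tuple of points. The map $B\to\mathcal G$ is smooth, so $B$ is smooth.

Let $B'\subset B$ be the set where the $n$ points are distinct and no rational curve of degree $j$ in $V_G$ contains $j+1$ of them, for any $j$. It is open. Indeed, a limit of such curves has a component containing more of the points than its degree.

**Lemma 5.** The complement of $B'$ in $B$ has codimension at least 2.

*Proof.* We first show that the forms $G$ for which $V_G$ has a singularity worse than a node have codimension at least 2 in $\mathcal G$. A point of $V_G$ where all weight-one coordinates vanish exists only for $d=1$, and it is a smooth point. At any other point, the 2-jet of $G$ can be prescribed freely, apart from the coefficient of $x_3^2$ when $d\le2$. A degenerate singularity at such a point therefore imposes six conditions, and the point moves in dimension four.

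It remains to check the claim in $V^n$, where $V$ is smooth or nodal. The diagonals have codimension 3. Take an irreducible family of rational curves of degree $j$, and consider the $(j+1)$-tuples of points lying on its members.

If the family does not cover $V$, these tuples have codimension at least $j+1\ge2$ in $V^{j+1}$.

If it covers $V$, the strict transform $\tilde C$ of a general member is a free curve on the blow-up $\tilde V$ of the nodes [Ko, II.3]. The family then has dimension at most $-K_{\tilde V}\cdot\tilde C\le2j$. So the tuples have dimension at most $3j+1=3(j+1)-2$. ∎

Consider genus 0 stable maps $f:C\to U$ of degree $m$, marked by $Z=\operatorname{Spec}A\subset C$, with $f|_Z=p$. Put $L=f^*\mathcal O(1)$. Then $L(-Z)$ has degree 1, and $x_0$ trivialises $L|_Z$. Let $\mathcal N\to B'$ be the stack of such maps that satisfy two open conditions:

- **(a)** $H^1(C,L(-Z))=0$.
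- **(b)** Every node divides $C$ into two parts on which $L(-Z)$ has degrees 0 and 1.

Its coarse space is quasi-projective [FP].

**Lemma 6.** Over $B'$, every such stable map with image in $V_G$ satisfies (a) and (b).

*Proof.* By the definition of $B'$, the bundle $L(-Z)$ has degree at least 0 on every connected subcurve that is not contracted. A contracted connected subcurve carries at most one marked point, so there the degree is at least $-1$. By stability, neither side of a node is contracted. This gives (b).

If (a) fails, then $\omega_C\otimes L^{-1}(Z)$ has a nonzero section. Let $C'$ be a connected component of its support. It gives a generically nonzero section of $\omega_{C'}\otimes L^{-1}(Z)$. Hence $L(-Z)$ has degree at most $-2$ on $C'$, a contradiction. ∎

The bundle $L$ is globally generated, so (a) implies $H^1(L^a(-Z))=0$ for all $a\ge1$. The Euler sequence
$$0\to\mathcal O\to\bigoplus_{i=0}^4L^{a_i}\to f^*T_U\to0$$
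then gives $H^1(f^*T_U(-Z))=0$. So $\mathcal N$ is smooth over $B'\times\mathfrak M$, where $\mathfrak M$ is the stack of nodal curves of genus 0. Its relative dimension over $B'$ is $(e-1)m+4$.

Let $\pi$ be the universal curve. The vector bundle
$$\mathcal E=\pi_*L^e(-Z)\oplus\pi_*L(-Z)$$
has the same rank $(e-1)m+4$. By Lemma 6, the zero locus of its section $(G(f),0)$ is the whole space of stable maps to $V_G$ through $p$. It is therefore proper over $B'$.

### 4.3 The orientation

Suppose that $b=(G,p)\in B'(k)$, that $F=G|_{x_4=0}$ defines a smooth surface $X$, and that $p$ is a regular subscheme $Z\subset X$. Then $(G(f),f_4)$ is a section of $\mathcal E$ on the fibre $\mathcal N_b$. Its zero scheme is $M(X,Z)$.

**Lemma 7.** The bundle $\mathcal E$ has an orientation such that, for all such $b$, the Jacobian of $(G(f),f_4)$ at each zero is $\gamma\,w(f)$ modulo squares. The constant $\gamma\in k^*$ depends only on $d$, $m$ and $A$.

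*Proof.* Curves with at least two nodes have codimension at least 2 in the smooth stack $\mathcal N$, so we may discard them. Write $\lambda(\cdot)=\det R\pi_*(\cdot)$, and let $\Delta$ be the divisor of nodal curves. We use four isomorphisms.

1. The trivialisation of $L|_Z$ and a basis of $A$ give $\lambda(L^a(-Z))\cong\lambda(L^a)$. Also $\lambda(\mathcal O)$ is trivial.

2. Bimultiplicativity of the Deligne pairing [De] gives
$$\lambda(L^a)\cong\lambda(L)^{a(a+1)/2}\otimes\lambda(L^{-1})^{a(a-1)/2}.$$

3. The canonical bundle of $\mathfrak M$ is $\mathcal O(-2\Delta)$. Indeed, it is trivial on the open part $BPGL_2$, so it is $\mathcal O(j\Delta)$ for some $j$. On $\overline M_{0,4}$, each marking adds a cotangent line of degree 1, so $-2=4+3j$.

4. By (b), the bundle $L^{-1}(Z)$ has degree $-1$ or bidegree $(0,-1)$, so it has no cohomology. The sequence $0\to L^{-1}\to L^{-1}(Z)\to\mathcal O_Z(Z)\to0$ gives $\lambda(\mathcal O_Z(Z))\cong\lambda(L^{-1})^{-1}$.

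Deformations of the map, of the marking and of the curve give
$$\omega_{\mathcal N/B'}\cong\bigotimes_{i=0}^4\lambda(L^{a_i})^{-1}\otimes\lambda(\mathcal O_Z(Z))^{-1}\otimes\mathcal O(-2\Delta).$$
The factor with $i=4$ cancels the determinant of the second summand of $\mathcal E$. By item 2, in each of the three cases of the table,
$$\lambda(L^e)\otimes\bigotimes_{i=0}^3\lambda(L^{a_i})^{-1}\cong\lambda(L)^{\kappa-1}\otimes\lambda(L^{-1})^{\kappa}.$$
Using item 4, we obtain
$$\omega_{\mathcal N/B'}\otimes\det\mathcal E\cong\lambda(L)^{\kappa-1}\otimes\lambda(L^{-1})^{\kappa+1}\otimes\mathcal O(-2\Delta).$$
This is a square because $\kappa$ is odd.

Now take a zero $f$. Identify $(C,L)$ with $(\mathbb P^1,\mathcal O(m))$ so that $Z\subset\mathbb A^1$, and use monomial bases and the fixed basis of $A$. The derivative of $(G(f),f_4)$ is block triangular, and its $x_4$-block is the identity. Under item 1 and the Euler sequence, its determinant is therefore that of (4). By Lemma 2 this is $\pm J(f)^{-1}\det r_Z$.

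The isomorphisms in items 2 and 3 depend only on $(C,L)$, so they contribute constants in $\mathbb Q^*$. The isomorphism in item 4 is the determinant of the coboundary $H^0(\mathcal O_Z(Z))\to H^1(L^{-1})$. This map is Serre dual to the restriction $H^0(L\otimes\omega_C)\to H^0(\omega_C|_Z)$, which is $r_Z$. So it contributes $(\det r_Z)^{\pm1}$ times a constant depending on $A$. Modulo squares, the two factors $\det r_Z$ cancel. ∎

### 4.4 Proof of Proposition 4

Let $\xi=\operatorname{eu}(G(f),0)\in\mathbf W(B')$. By Lemma 5 and purity, $\xi$ extends to $B$.

Let $\mathbb A$ be the affine space of all pairs $(F,p)$, where $F$ is a normalised form in $x_0,\dots,x_3$ and $p$ is an $A$-valued point of the chart $x_0=1$. We do not require $F(p)=0$. Define
$$\iota:\mathbb A\to B,\qquad \iota(F,p)=\bigl(F+x_4x_0^{e-1},\ (p,-F(p))\bigr).$$
The image lies in $B$ because $\partial G/\partial x_4=1$ on the chart. Since $\mathbf W(\mathbb A)=W(k)$, the class $\iota^*\xi$ is a constant $\xi_0\in W(k)$.

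Now let $Z\subset X=\{F=0\}$ be regular. The weight-one coordinates have no common zero on $Z$. For $d=1$ this follows from (R1), since their common zero on $X$ lies on a singular anticanonical curve. A linear change of these coordinates with determinant 1 preserves $J$. So we may assume that $Z$ is given by a point $p$ of the chart.

The point $b=\iota(F,p)$ lies in $B'$. Indeed, a rational curve of degree $j$ through $j+1$ points of the hyperplane $x_4=0$ lies in that hyperplane, hence in $X$. This is excluded by (R1).

On $\mathcal N_b\times\mathbb A^1$, consider the section $(G(f),\tau f_4)$, where $\tau\in\mathbb A^1$. Its zero locus is closed in that of $(G(f),0)$, so it is proper over $\mathbb A^1$. Hence its Euler number does not depend on $\tau$. At $\tau=0$ it equals $\xi(b)=\xi_0$. At $\tau=1$ it equals $\langle\gamma\rangle Q(X,Z)$, by (5) and Lemma 7. So $Q(X,Z)=\langle\gamma\rangle\xi_0$. ∎

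## 5. Dependence on the algebra

Fix $d$ and $m$. For every field $k$ of characteristic 0 and every étale algebra $A$ of degree $n$, a regular pair $(X,Z)$ exists: take a general blow-up of $\mathbb P^2$ at rational points and apply Lemma 1. Write $Q(A)\in W(k)$ for the common value in Proposition 4. It commutes with field extensions, so $Q$ is a Witt invariant of étale algebras in Serre's sense.

The next lemma is an arithmetic version of the vanishing argument in [FK2]. A Brauer class takes the place of a disconnected real locus.

**Lemma 8.** If $A=k\times k\times A'$, then $Q(A)=0$.

*Proof.* Let $K=k((y))((z))$. Let $\Sigma\subset\mathbb P^7_K$ be the fivefold
$$u_1v_1=g_1^2-yh_1^2,\qquad u_2v_2=g_2^2-yh_2^2 .$$
Its singular locus has dimension 2. So its section $Y$ by a general $\mathbb P^4$ is a smooth del Pezzo surface of degree 4.

The quaternion class $\alpha=(y,u_1/u_2)$ is unramified on $Y$. Indeed, $u_i=g_i=h_i=0$ holds at only finitely many points of $Y$, so $y$ is a square in the function field of every curve in $Y$ on which $u_i=0$.

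The variety $\Sigma$ is rational, with $u_1/u_2$ as one of its coordinates. Hence the pairs $P_1,P_2\in\Sigma(K)$ at which $u_1/u_2$ has square classes $1$ and $z$ are Zariski dense in $\Sigma^2$. So we may choose $Y$ through such a pair. Blowing up general $K$-points of $Y$ gives a del Pezzo surface $X$ of degree $d$, with $\alpha(P_1)=0$ and $\alpha(P_2)=(y,z)$.

The values of $\alpha$ are locally constant in the $z$-adic topology. On a smooth irreducible variety, a nonempty $z$-adic open set of $K$-points is Zariski dense. After a small perturbation, we can therefore include $P_1,P_2$ in a regular subscheme $Z\cong\operatorname{Spec}A_K$.

Each $f\in M(X,Z)$ joins $P_1$ to $P_2$ by a projective line over $K(f)$. Brauer classes on a projective line are constant, so $(y,z)$ splits over $K(f)$. Its norm form $\langle1,-y\rangle\langle1,-z\rangle$ is then hyperbolic over $K(f)$. The projection formula gives
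$$\langle1,-y\rangle\langle1,-z\rangle\,Q(A)_K=0 .$$
By Springer's theorem, $W(K)$ is free over $W(k)$ on $\langle1\rangle,\langle y\rangle,\langle z\rangle,\langle yz\rangle$. So $Q(A)=0$. ∎

Put
$$A_\delta=\prod_{i=1}^sk[x]/(x^2-\delta_i)\times k^{\,n-2s}.$$
We use two theorems of Serre [GMS, §27 and Theorem 29.1].

- A Witt invariant of étale algebras of degree $n$ is determined by its values on the algebras $A_\delta$.
- Over extensions of $\mathbb Q$, the Witt invariants of $s$ square classes $\delta_1,\dots,\delta_s$ form a free $W(\mathbb Q)$-module. The products $\prod_{i\in I}(1-\langle\delta_i\rangle)$, for $I\subset\{1,\dots,s\}$, are a basis.

By Lemma 8, $Q(A_\delta)$ vanishes whenever some $\delta_i=1$. So only the term $I=\{1,\dots,s\}$ occurs in it. On the other hand, $P_{A\times A'}=P_AP_{A'}$, and the trace form of $k[x]/(x^2-\delta)$ is $\langle2,2\delta\rangle$. Since $\langle1,1\rangle=\langle2,2\rangle$,
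$$\Phi(A_\delta)=\prod_i\bigl(2-\langle2,2\delta_i\rangle\bigr)=\langle2^s\rangle\prod_i\bigl(1-\langle\delta_i\rangle\bigr).\tag{6}$$
Hence there is a class $c\in W(\mathbb Q)$ such that
$$Q(A)=c\,\Phi(A)\tag{7}$$
for all $A$ over all fields of characteristic 0.

## 6. The constant is an integer

The group $W(\mathbb Q)$ has torsion, which the real count cannot detect. We now show that $c$ has no torsion part.

Let $K$ have characteristic 0. Let $Z_0\subset X$ be regular and consist of double points at $P_1,\dots,P_s\in X(K)$, together with a simple point $P_0\in X(K)$ if $n$ is odd.

A *limit curve* is an immersion $f:\mathbb P^1\to X$ of degree $m$ with divisors $D_1,\dots,D_s$ of degree 2 on $\mathbb P^1$, and a point $D_0$ over $P_0$ if $n$ is odd. For each $i\ge1$ we require one of the following:

- $f$ maps $D_i$ isomorphically onto the double point at $P_i$;
- $D_i$ is reduced and maps to $P_i$.

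Let $I$ be the set of indices of the second kind. For $i\in I$, let $\theta_i$ be the discriminant of $D_i$. Put $D=\sum D_i$. Limit curves are rigid because $N_f(-D)\cong\mathcal O(-1)$. Let $\operatorname{Spec}R_K$ be the finite étale scheme of limit curves with $I=\{1,\dots,s\}$.

**Lemma 9.** In $W(K)$ we have $c_K=(-1)^s\operatorname{Tr}_{R_K/K}\langle w\,\theta_1\cdots\theta_s\rangle$.

*Proof.* Choose formal coordinates $(u_i,v_i)$ in which the double point at $P_i$ is $v_i=u_i^2=0$. Deform it to $v_i=0$, $u_i^2=\delta_i$. This gives a subscheme $Z_\delta\cong\operatorname{Spec}A_\delta$ over $\Omega=K((\delta_1))\cdots((\delta_s))$. It satisfies (R1) by openness.

A rational curve of degree $m$ through $Z_\delta$ specialises to a rational divisor containing $Z_0$. That divisor is integral and immersed. So $Z_\delta$ is regular, and every point of $M(X,Z_\delta)$ specialises to a limit curve.

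Conversely, take a geometric limit curve, and for each $i\in I$ a bijection of $D_i$ with $\{\pm\sqrt{\delta_i}\}$. Since $N_f(-D)$ has no cohomology, Hensel's lemma gives exactly one deformation through $Z_\delta$ realising these bijections.

This correspondence is Galois equivariant. So the points over a limit curve $f$ form the spectrum of
$$\bigl(K(f)\otimes_K\Omega\bigr)\bigl[\sqrt{\theta_i\delta_i}:i\in I\bigr].$$
Their weight is a unit with residue $w(f)$, so it equals $w(f)$ modulo squares. Therefore
$$Q(A_\delta)=\sum_f\operatorname{Tr}_{K(f)/K}\Bigl(\langle w(f)\rangle\prod_{i\in I}\langle2,2\theta_i\delta_i\rangle\Bigr).$$
By Springer's theorem, $W(\Omega)$ is free over $W(K)$ on the square-free monomials in the $\delta_i$. Compare the coefficient of $\langle\delta_1\cdots\delta_s\rangle$ with that given by (6) and (7). ∎

**Proposition 10.** The class $c$ lies in $\mathbb Z\subset W(\mathbb Q)$.

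*Proof.* By the exact sequence [MH, IV.2]
$$0\to\mathbb Z\to W(\mathbb Q)\to\bigoplus_\ell W(\mathbb F_\ell)\to0,$$
it suffices to show that the residue of $c$ at each prime $\ell$ vanishes. For $\ell=2$, this residue is the parity of the 2-adic valuation of the determinant.

*Choice of a model.* Consider the pairs $(F,Z_0)$ with $X$ smooth and the $P_i$ distinct points of the chart $x_0=1$. They form a smooth $\mathbb Z$-scheme with geometrically irreducible fibres. By Lemma 1(b) and the Lang–Weil estimate, some pair over an extension $\mathbb F$ of $\mathbb F_\ell$ of large odd degree satisfies both conclusions of Lemma 1(b).

Let $\mathcal O$ be the ring of Witt vectors of $\mathbb F$, and $K$ its fraction field. The lifts of our pair to $\mathcal O$ are Zariski dense. Choose one whose generic fibre is regular.

*An integral model of $R_K$.* Consider tuples $(f,(D_i))$ over $\mathcal O$-schemes. Here $f:\mathbb P^1\to U_3$ has degree $m$ and is birational onto its image, the $D_i$ are divisors of the same degrees as above, and $f|_{D_i}$ is the constant map to $P_i$. These tuples form a smooth $\mathcal O$-scheme, because $H^1(\mathcal O(a_im-n))=0$. The reparametrisation group acts freely, so the quotient is a smooth algebraic space. On it, $F(f)$ is a section of $\pi_*L^e(-D)$, whose rank equals the relative dimension. Let $\mathcal M$ be the zero scheme of this section.

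The curve given by a point of $\mathcal M$ has multiplicity at least 2 at $P_1,\dots,P_s$, so it contains $Z_0$. Hence $\mathcal M$ is quasi-finite over $\mathcal O$. It is also proper. Indeed, by Lemma 1(a) any specialisation of such a curve is integral, so the stable limit of $f$ is again a birational map from $\mathbb P^1$, and the $D_i$ extend by closure.

Thus $\mathcal M=\operatorname{Spec}R$, where $R$ is a finite flat local complete intersection over $\mathcal O$. By (R2) and Lemma 2, its generic fibre is $R_K$.

*The Jacobian.* Let $j\in R$ be the Jacobian of the section. The different of a complete intersection is generated by its Jacobian [SS]. So for every unit $u\in R^*$, the form $\operatorname{Tr}(uxy/j)$ is unimodular on $R$.

Since $R$ is semilocal with large residue fields, we can choose a parametrisation over $R$ with $D\subset\mathbb A^1$. Then $D$ is given by a monic polynomial $\psi(t)\in R[t]$. We compute $j$ by Lemma 2, using the basis $1,t,\dots,t^{n-1}$ of $R[t]/(\psi)$. In this basis $\det r_D$ is a unit.

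One adjustment is needed. The integral coordinates on the space of divisors are the coefficients of $\psi$, and moving $D$ by $v\,\partial_t$ changes $\psi$ by $-\psi'v$ modulo $\psi$. So the determinant in Lemma 2 must be divided by $\pm\operatorname{disc}\psi$. As the $D_i$ are disjoint, this discriminant is a unit times $\theta_1\cdots\theta_s$. Hence
$$j^{-1}=(\text{unit})\cdot w\,\theta_1\cdots\theta_s .$$

By Lemma 9, $c_K$ is therefore represented by a unimodular form over $\mathcal O$. For odd $\ell$, the residue of $c$ then vanishes in $W(\mathbb F)$. It vanishes in $W(\mathbb F_\ell)$ too, because $[\mathbb F:\mathbb F_\ell]$ is odd. For $\ell=2$, the determinant of $c$ has even valuation, because $K/\mathbb Q_2$ is unramified. ∎

## 7. Proof of the theorem

Take $k=\mathbb R$ and $A=\mathbb C^s\times\mathbb R^{n-2s}$. By Proposition 3, the signature of $Q(A)$ is $N_{m,n-2s}$. By (6), the signature of $\Phi(A)$ is $2^s$. So (7), Proposition 10 and (2) give
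$$c=2^{-s}N_{m,n-2s}=\mu\,\rho^{\,s}m^{s-2}.$$
This proves the theorem in characteristic 0.

Now let $k$ have positive characteristic. Let $\mathcal O$ be a complete discrete valuation ring of characteristic 0 with residue field $k$. Lift $F$ and $A$ to $\mathcal O$. Since $X$ is smooth, $Z$ lifts as well.

The space of stable maps through $Z$ is proper over $\mathcal O$ and étale along its closed fibre. So it is finite étale and consists of immersions, and the weights are units. Together with the openness of (R1), this shows that the generic fibre of $(X,Z)$ is regular.

Both sides of the asserted identity thus lift to $W(\mathcal O)$. They agree over the fraction field, by the case of characteristic 0. The ring $W(\mathcal O)$ injects into the Witt ring of the fraction field [MH, IV.3]. So the two sides agree in $W(\mathcal O)$, and hence in $W(k)$. ∎
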